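\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\conj{\operatorname{conj}}
\def\Conf{\operatorname{Conf}}
\numberwithin{equation}{section}

\begin{document}

\title[Anti-symplectic involutions on rational 6-manifolds]
{Anti-symplectic involutions on rational symplectic 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a real rational projective threefold whose complex conjugation is anti-symplectic for infinitely many symplectic forms, no two of which are equivariantly deformation equivalent. If the involution is forgotten, all of them become deformation equivalent to a K\"ahler form. The forms are distinguished by a link in $\R P^3$, which the deformation class determines and the smooth involution does not. We also show that the blow-up of $\C P^3$ along a line carries infinitely many real symplectic structures that cannot be deformed to K\"ahler ones.
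\end{abstract}

\maketitle

\section{Introduction}

We study two questions about rational symplectic 6-manifolds with an anti-symplectic involution. Can they be deformed equivariantly to K\"ahler ones? Is the deformation class determined by the involution?

In dimension 4, Kharlamov and Shevchishin \cite{KS} answer both questions affirmatively, the second by reduction to the quasi-simplicity of real rational surfaces \cite{DK}. Hence there, every deformation invariant, including the real curve counts of Welschinger \cite{W}, depends only on the smooth involution. We show that in dimension 6 both answers are negative, already after one blow-up of $\C P^3$ and within one ordinary symplectic deformation class.

A {\it real symplectic manifold} is a triple $(X,\omega,c)$ with $c^2=\operatorname{id}$ and $c^*\omega=-\omega$. We write $\R X$ for the fixed point set. The triple is {\it K\"ahler} if $\omega$ is a K\"ahler form for a complex structure making $c$ anti-holomorphic. Two triples are {\it deformation equivalent} if there is an equivariant diffeomorphism $\varphi:X\to X'$ such that $\omega$ and $\varphi^*\omega'$ are joined by a path of anti-invariant symplectic forms. This is the relation used in \cite{KS}. The same relation with the involutions omitted is called {\it ordinary} deformation equivalence.

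A {\it real symplectic curve} is a closed connected embedded surface $\Gamma\subset\C P^3$ that is invariant under the complex conjugation $\conj$ and symplectic for some anti-invariant K\"ahler form. Its real part $\R\Gamma$ is a link in $\R P^3$. We denote by $X_\Gamma$ a small equivariant symplectic blow-up of $\C P^3$ along $\Gamma$. It is a real rational symplectic manifold, and $\R X_\Gamma$ is the real blow-up of $\R P^3$ along $\R\Gamma$.

We begin with the first question.

\begin{theorem}\label{knots}
Every non-contractible knot $K\subset\R P^3$ is the real part of a real symplectic sphere $\Gamma$ such that $X_\Gamma$ lies in the ordinary deformation class of $\C P^3$ blown up along a line. Unless $K$ is isotopic to a line, $X_\Gamma$ is not deformation equivalent to a K\"ahler triple. The manifolds $\R X_\Gamma$ have infinitely many homeomorphism types.
\end{theorem}

For a disconnected link, the real blow-up loses information. Indeed, it depends on the meridians only modulo 2, a fact exploited by Benedetti and Marin \cite{BM}. The next result shows that the symplectic structure retains this information.

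\begin{theorem}\label{links}
There is a smooth real algebraic curve $C\subset \C P^3$ of degree $17$ and genus $2$ with the following properties.
\begin{enumerate}
\item Every link in $\R P^3$ formed by three non-contractible knots is the real part of a real symplectic curve $\Gamma$ which is symplectically isotopic to $C$, non-equivariantly.
\item If $X_\Gamma$ and $X_{\Gamma'}$ are deformation equivalent for two such curves, then a diffeomorphism of $\R P^3$ takes $\R\Gamma$ to $\R\Gamma'$.
\item Only finitely many of the deformation classes so obtained contain a K\"ahler triple.
\end{enumerate}
\end{theorem}

The smooth involution, in contrast, does not determine the link. This gives our main result.

\begin{theorem}\label{main}
Let $X$ be the blow-up of $\C P^3$ along $C$, and let $c$ be its complex conjugation. There are $c$-anti-invariant symplectic forms $\omega_0,\omega_1,\dots$ on $X$ such that:
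\begin{enumerate}
\item each $(X,\omega_j,c)$ is isomorphic to a real symplectic blow-up of $\C P^3$;
\item each $(X,\omega_j)$ lies in the ordinary deformation class of the K\"ahler forms on $X$;
\item no two of the triples $(X,\omega_j,c)$ are deformation equivalent, and only finitely many are deformation equivalent to K\"ahler triples.
\end{enumerate}
\end{theorem}

The closest earlier examples are of two kinds. McDuff \cite{McD2} and Ruan \cite{R1} used pseudoholomorphic spheres to distinguish symplectic forms on a manifold without involution; McDuff's construction also combines a twist with a blow-up. Kharlamov and Kulikov \cite{KK} found diffeomorphic real structures on surfaces of general type that are not deformation equivalent as real algebraic surfaces. Our results are confined to dimension 6 and to non-orientable real parts. In particular, we do not classify the anti-symplectic involutions of $\C P^3$ itself.

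\section{Tools}

We use four ingredients: the flexibility of symplectic surfaces in dimension 6, a count modulo 2 of real pseudoholomorphic spheres, Mori's classification of extremal contractions, and an equivariant form of the belt trick.

Let us first recall the properties of blow-ups. The smooth equivariant blow-up along an invariant surface $\Gamma$ is defined once the normal bundle has an anti-invariant complex structure. Up to equivariant diffeomorphism it depends only on the homotopy class of this structure. If $\Gamma$ is symplectic, we take any structure tamed by the form on the symplectic normal bundle. The blow-up then carries anti-invariant symplectic forms in the classes $[\omega]-\varepsilon E$, for small $\varepsilon>0$, in which the exceptional divisor $E$ and the fibers of $E\to\Gamma$ are symplectic. They are obtained by applying the construction of \cite{McD1,Le} to an equivariant standard neighborhood of $\Gamma$. The construction works in families, with or without the involution. For holomorphic $\Gamma$ it gives the deformation class of the K\"ahler blow-up.

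Let $\Gamma$ have degree $d$ and genus $g$. Then $X_\Gamma$ is simply connected, $b_3=2g$, and $H^2(X_\Gamma)$ is freely generated by the hyperplane class $H$ and by $E$. We have
\begin{equation}\label{cubic}
(aH-bE)^3=a^3-3d\,ab^2+(4d+2g-2)\,b^3,\qquad c_1=4H-E .
\end{equation}
The linear form $c_2$ on $H^2$ depends only on $d$ and $g$, and $c_1c_2=24$. The group $H_2(X_\Gamma)$ is generated by the class $h$ of a line and the class $f$ of a fiber of $E$. Here $c_1(h)=4$, $c_1(f)=1$ and $E\cdot f=-1$.

Let $K_i$ be the components of $\R\Gamma$, and let $M$ be the exterior of $\R\Gamma$ in $\R P^3$. Then $\R X_\Gamma$ is obtained from $M$ by attaching, for each $i$, a copy $N_i$ of $(\text{M\"obius band})\times S^1$. The core torus $T_i$ of $N_i$ is the part of $\R E$ over $K_i$. The real part $m_i$ of a fiber of $E$ over a point of $K_i$ is called a {\it half-meridian}. It reverses orientation, and $m_i^2$ is the meridian of $K_i$. Modulo 2 we have $T_i\cdot m_k=\delta_{ik}$, so the classes $[T_i]\in H_2(\R X_\Gamma;\Z/2)$ are linearly independent. By a {\it loop class} we mean a loop up to free homotopy and reversal.

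\begin{lemma}[Changing the real link, {\it cf.} \cite{G}]\label{flex}
Let $\Gamma$ be a real symplectic curve, and let $\Lambda\subset\R P^3$ be a link componentwise homotopic to $\R\Gamma$. Then $\Lambda=\R\Gamma'$ for a real symplectic curve $\Gamma'$ which is non-equivariantly symplectically isotopic to $\Gamma$.
\end{lemma}

\begin{proof}
A vector field on $\R P^3$ is the restriction of the Hamiltonian field of a function $u$ vanishing on $\R P^3$. We may replace $u$ by $\frac12(u-u\circ\conj)$ and multiply it by an invariant cut-off function. Thus any isotopy of $\R P^3$ extends to an equivariant Hamiltonian isotopy, supported as close as we wish to the original support. It remains to realize a crossing change.

A crossing change is given by a closed ball $B\subset\R P^3$ meeting $\R\Gamma$ in two arcs $\alpha,\beta$, and by an isotopy $\phi_t$ supported in the interior of $B$. The arc $\alpha$ is replaced by $\phi_1(\alpha)$, while $\beta$ stays in place. Choose an invariant neighborhood $U$ of $B$ so thin that $\Gamma\cap U$ is the union of two disjoint invariant open sets $U_\alpha\supset\alpha$ and $U_\beta\supset\beta$. Extend $\phi_t$ to an equivariant Hamiltonian isotopy $\Phi_t$ with compact support in $U$. Let $\iota_t:\Gamma\to\C P^3$ be $\Phi_t$ on $U_\alpha$ and the inclusion elsewhere.

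The maps $\iota_t$ are equivariant symplectic immersions with $\iota_t^{-1}(\R P^3)=\R\Gamma$, and $\iota_1$ is injective on $\R\Gamma$. So the double points of $\iota_1$ lie where the involution is free. A $C^1$-small equivariant perturbation removes them and gives $\Gamma'$. Since $2+2+1<6$, a $C^1$-small non-equivariant perturbation, fixed at the ends, turns the resulting regular homotopy into a symplectic isotopy.
\end{proof}

In the next statement we count real spheres as in \cite{W}, but modulo 2. We sort them by the loop class of the real part, as is done for discs in \cite{Da}. The degree is taken large so that positivity of the volume excludes bubbling along every deformation.

\begin{theorem}[Invariance of half-meridians]\label{invariance}
Let $\Gamma$ and $\Gamma'$ be real symplectic curves of degree $17$ and genus $2$, and let $\varphi:X_\Gamma\to X_{\Gamma'}$ realize a deformation equivalence. Then $\varphi$ maps the set of loop classes of half-meridians of $\R X_\Gamma$ onto that of $\R X_{\Gamma'}$.
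\end{theorem}

\begin{proof}
Let $\omega_t$ be a path of anti-invariant symplectic forms from $\omega$ to $\varphi^*\omega'$.

{\it Cohomology.} The cubic form \eqref{cubic} is $a^3-51ab^2+70b^3$. The roots of $x^3-51x+70$ lie in $(-8,-7)$, $(1,2)$ and $(6,7)$. Hence they are irrational, and
\begin{equation}\label{nozero}
D^3\ne0\quad\text{for every non-zero } D\in H^2(X_\Gamma;\Z).
\end{equation}
Identify the cohomology of the two manifolds by the bases $H,E$. Then $\varphi^*$ fixes $c_1$, preserves the cubic form, and acts by $\pm1$ on the rank one lattice $\ker c_2$. By \eqref{nozero} the sign is $+$. As $c_1\notin\ker c_2$, the map $\varphi^*$ is the identity, and $\varphi_*f=f$.

Write $[\omega_t]=aH-bE$, where $a$ and $b$ depend on $t$. Initially $a>0$ and $b/a$ is small. The cubic form is negative on the rays $b=a/6$ and $b=-a/7$ with $a>0$, while $[\omega_t]^3>0$. Therefore
\begin{equation}\label{small}
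a>0\quad\text{and}\quad b<a/6\qquad\text{for all } t .
\end{equation}

{\it Moduli spaces.} All almost complex structures below are tame and anti-invariant. Let $\mathcal M(J)$ be the space of $J$-holomorphic maps $u:\C P^1\to X_\Gamma$ in class $f$ with $u\circ\conj=c\circ u$, modulo $PGL_2(\R)$. These maps are simple, since $f$ is primitive. Call $J$ {\it good} if $\mathcal M(J)$ is regular and every simple $J$-sphere has $c_1\geq-1$.

The usual transversality argument for simple curves \cite[Ch.~3]{MS} applies to anti-invariant $J$ ({\it cf.} \cite{W}). One perturbs $J$ near the image of an injective point and, symmetrically, near the conjugate point. If the image of the sphere is invariant, the point is taken outside $\R X_\Gamma$. Otherwise it is taken outside the conjugate sphere. In dimension 6 the resulting moduli spaces have dimensions $c_1$ and $2c_1$, respectively. Hence good structures for the two ends of the path are joined by an $\omega_t$-tame path $J_t$ for which $\bigcup_t\mathcal M(J_t)$ is a surface with boundary $\mathcal M(J_0)\sqcup\mathcal M(J_1)$, and every simple $J_t$-sphere has $c_1\geq-1$.

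{\it Compactness.} Consider a stable $J_t$-holomorphic map of genus 0 in class $f$. Its area is $b$, so $b>0$. Its non-constant components cover simple spheres. Let $ph+qf$ be the class of one of them, so that $4p+q\geq-1$. If $p\geq1$, then by \eqref{small} its area satisfies
$$pa+qb\geq p(a-4b)-b\geq a-5b>b,$$
which is impossible. So $p\leq0$ for every component. The total coefficient of $h$ is zero, hence $p=0$ for every component. Then each has $q\geq1$, and the stable map consists of one simple sphere.

By Gromov compactness, every sequence in $\bigcup_t\mathcal M(J_t)$ therefore has a subsequence converging, after reparametrization, to a simple sphere. The M\"obius group acts properly on non-constant maps. So the anti-holomorphic involutions of the domains also subconverge, and the limit involution has fixed points. Thus $\bigcup_t\mathcal M(J_t)$ is compact.

{\it The invariant.} For a loop class $\gamma$, let $\mathcal M_\gamma(J)$ be the open and closed subset where $u|_{\R P^1}$ represents $\gamma$. For $J=J_0,J_1$ it is a closed 1-manifold. The universal $\R P^1$-bundle over it is a closed surface, which evaluation maps to $\R X_\Gamma$. It defines a class
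$$e(\gamma)\in H_2(\R X_\Gamma;\Z/2).$$
By the compact cobordism above, $e(\gamma)$ is the same for $J_0$ and $J_1$.

{\it Computation.} For the blow-up form $\omega$, take $J$ that makes $E$ and all its fibers holomorphic and is generic outside $E$. Simple spheres not contained in $E$ have $c_1\geq0$ by genericity. Those contained in $E$ have positive multiples of $f$ as their classes, because $\pi_2(E)$ is generated by the fiber.

Since $E\cdot f=-1$, positivity of intersections \cite[Prop.~7.1]{CM} forces every sphere of class $f$ into $E$. There it has intersection number zero with the fibers, so it is a fiber. The normal operator of a fiber is triangular with respect to a line subbundle of degree $0$ with quotient of degree $-1$. It is surjective by \cite{HLS}, and so is its invariant part.

Hence $J$ is good, $\mathcal M(J)=\R\Gamma$, and $e(\gamma)=\sum[T_i]$, the sum being over those $i$ for which $m_i$ represents $\gamma$. Thus $e(\gamma)\neq0$ exactly when $\gamma$ is the class of a half-meridian. The same computation applies to $X_{\Gamma'}$, and the theorem follows.
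\end{proof}

\begin{lemma}[Recovering the link]\label{recover}
Let $L$ and $L'$ be the real blow-ups of $\R P^3$ along links $\Lambda$ and $\Lambda'$, each formed by three non-contractible knots. Suppose a diffeomorphism $\varphi:L\to L'$ matches the sets of loop classes of half-meridians. Then some diffeomorphism of $\R P^3$ takes $\Lambda$ to $\Lambda'$.
\end{lemma}

\begin{proof}
No component of $\Lambda$ lies in a ball, so its exterior $M$ is irreducible. As $M$ is not a solid torus, its boundary is incompressible. Thus $L=M\cup N_1\cup N_2\cup N_3$ gives a graph of groups. The edge groups preserve orientation and $m_i$ does not. So $m_i$ fixes exactly one vertex of the Bass--Serre tree. It follows that the three half-meridians have distinct loop classes, and that the centralizer of $m_i$ is $\pi_1N_i\cong\Z^2$. The same holds for $L'$. Number and orient the half-meridians so that $\varphi(m_i)$ is conjugate to $m'_i$.

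The orientation cover $\tilde L$ is irreducible. The preimages $\tilde T_i$ of the $T_i$ are pairwise non-parallel incompressible tori, which cut $\tilde L$ into two copies of $M$. The group $\pi_1\tilde T_i$ is the orientation-preserving part of the centralizer of $m_i$. The element conjugating $m'_i$ to $\varphi(m_i)$ can be taken in $\pi_1\tilde L'$, after multiplying it by $m_i'$ if necessary. Therefore a lift $\tilde\varphi$ sends $\tilde T_i$ to a torus homotopic to $\tilde T'_i$.

By \cite[Prop.~5.4, Cor.~5.5]{Wa}, homotopic incompressible tori are isotopic, by a sequence of pushes across product regions. Such a region cannot contain a further, non-parallel, incompressible torus. So the three tori can be moved into place one after another. We may thus assume $\tilde\varphi(\tilde T_i)=\tilde T'_i$ for all $i$. Then $\tilde\varphi$ restricts to a diffeomorphism $M\to M'$.

This diffeomorphism sends the meridian $m_i^2$ to $g\,m_i'^2g^{-1}$, where $g\in\pi_1\tilde L'$ normalizes $\pi_1\tilde T'_i$. If $g\notin\pi_1\tilde T_i'$, this group fixes two edges of the Bass--Serre tree of $\tilde L'$, hence two adjacent ones. Then the corresponding cover of $M'$ has two boundary tori carrying its fundamental group, so it is compact and has no other boundary. This is impossible, since $M'$ has three boundary components. Hence meridians go to meridians, and the diffeomorphism extends to the pairs $(\R P^3,\Lambda)$ and $(\R P^3,\Lambda')$.
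\end{proof}

\begin{lemma}[Real K\"ahler structures]\label{kahler}
Let $Y$ be a compact K\"ahler threefold with an anti-holomorphic involution $c$. Suppose that $Y$ lies in the ordinary deformation class of $\C P^3$ blown up along a smooth algebraic curve of degree $d$ and genus $g$.
\begin{enumerate}
\item If $(d,g)=(1,0)$, then $\R Y$ is empty or an $\R P^2$-bundle over the circle.
\item If $(d,g)=(17,2)$, then the K\"ahler triples arising from all such $(Y,c)$ form finitely many deformation classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b_2=2$, we have $h^{2,0}=0$. So $Y$ is projective of Picard number 2. It is uniruled, because this property is invariant under symplectic deformation \cite{Ko,R2}. By Mori \cite{Mo}, there is an extremal contraction $Y\to Z$, where $Z$ has Picard number 1. It is of one of four types:
\begin{itemize}
\item[(a)] a del Pezzo fibration over a smooth curve, which is a $\C P^2$-bundle if the fibers have degree 9;
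\item[(b)] a conic bundle over a smooth surface;
\item[(c)] the blow-up of a point on a $\Q$-factorial terminal threefold;
\item[(d)] the blow-up of a smooth curve $B$ on a smooth threefold.
\end{itemize}
In cases (c) and (d) the threefold $Z$ is uniruled of Picard number 1, hence Fano. In case (d) we have $2g(B)\leq b_3(Y)$ and
\begin{equation}\label{degree}
(-K_Y)^3=(-K_Z)^3-2(-K_Z\cdot B)+2g(B)-2 .
\end{equation}

(1) The cubic form is $(a-b)^2(a+2b)$, and $c_1^3=54$. The classes of square zero are the multiples of $H-E$. In case (a) the fiber class is $k(H-E)$, and the fibers have degree $9k$. So $Y$ is a $\C P^2$-bundle over $\C P^1$.

In case (b) the surface $Z$ has $b_2=1$, so it has an integral class of square 1. The pull-back $D$ of this class has $D^3=0$ and $c_1D^2=2$. Then $D=k(2H+E)$, which gives $c_1D^2=18k^2$, a contradiction. In case (c) the cubic form would be diagonal over $\Q$ with non-zero coefficients, and would have no multiple factor. In case (d), formula \eqref{degree} gives $(-K_Z)^3>54$. Then $Z=\C P^3$ by \cite{IP}, the curve $B$ is a line, and $Y$ is again a $\C P^2$-bundle.

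The fiber class is characterized cohomologically up to sign, so $c$ permutes the fibers. This proves (1).

(2) Cases (a) and (b) are excluded by \eqref{nozero}. In cases (c) and (d), the threefold $Z$ belongs to a bounded family \cite{Ka}, and \eqref{degree} bounds the degree of $B$. So $Y$ belongs to a bounded family, and has a very ample line bundle $A$ of bounded degree. The automorphism $-c^*$ of $H^2(Y)$ preserves $c_1$, $c_2$ and the cubic form. As in the proof of Theorem \ref{invariance}, it is the identity.

Hence the real line bundle $A\otimes\overline{c^*A}$ has class $2c_1(A)$. It embeds $Y$ as a real subvariety of bounded degree in a projective space of bounded dimension. Such smooth subvarieties are parametrized by the real points of finitely many quasi-projective schemes, and these sets have finitely many path components. Anti-invariant K\"ahler forms on a given $(Y,c)$ form a convex set, so each component gives one deformation class.
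\end{proof}

Finally, let $\Delta\subset\C$ be the closed unit disc, and let $\Conf(V)$ be the space of ordered pairs of distinct points of $V$. Put $P_1=(0,0)$ and $P_2=(1,0)$ in $\C^2\subset\C P^2$.

\begin{lemma}[Equivariant belt trick]\label{belt}
Let $Q\subset\C P^2\setminus\R P^2$ be a finite invariant set, and let $j\geq0$. There is a smooth equivariant map $s:\Delta\to\C^2\setminus(Q\cup\{P_1\})$, equal to $P_2$ near $\partial\Delta$, whose restriction to $[-1,1]$ winds $2j$ times around $P_1$ in $\R^2$. Moreover, there are smooth homotopies, stationary near $\partial\Delta$:
\begin{enumerate}
\item a non-equivariant one, $s_\tau$, from the constant map $P_2$ to $s$, with values in $\C^2\setminus(Q\cup\{P_1\})$;
\item an equivariant one, $(F_{1,\tau},F_{2,\tau})$, from the constant map $(P_1,P_2)$ to $(P_1,s)$, with values in $\Conf(\C P^2\setminus Q)$.
\end{enumerate}
\end{lemma}

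\begin{proof}
An equivariant map on $\Delta$ is the same as a map of the upper half-disc taking the diameter to the real part. By equivariant smoothing it suffices to construct continuous maps. The complement of a finite set in $\C^2$ is 2-connected. This gives both $s$ and the homotopy (1).

Put $V=\Conf(\C P^2)$. The map $(P_1,s)$ on the upper half-disc defines $\alpha\in\pi_2(V,\R V)$. Its boundary is the orbit of $(P_1,P_2)$ under $2j$ full rotations about $P_1$. This loop of rotations is contractible in $SO(3)$, so $\alpha$ comes from some $\beta\in\pi_2(V)$.

The diagonal has real codimension 4, so $\pi_2(V)=H_2(\C P^2\times\C P^2)=\Z^2$. Conjugation acts on this group by $-1$. Thus $(P_1,s)$ on the whole disc represents $\beta-\conj_*\beta=2\beta$. As this map lies in $\C^2\times\C^2$, we get $\beta=0$ and $\alpha=0$. This gives an equivariant homotopy in $V$.

Near the real diameter its two components are close to $\R P^2$, so they miss $Q$. They also miss $Q$ at the ends of the homotopy and near $\partial\Delta$. Elsewhere over the upper half-disc, a small perturbation makes them miss $Q$, because the domain has dimension 3. We extend the perturbation by symmetry.
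\end{proof}

\section{Proofs}

We first treat the blow-up along a line.

\begin{proof}[Proof of Theorem \ref{knots}]
Lemma \ref{flex}, applied to a real line, gives $\Gamma$. The exterior of $K$ is irreducible. If it is a solid torus, then $K$ is a core of a genus one Heegaard splitting, and so is isotopic to a line \cite{B}. Otherwise the boundary of the exterior is incompressible, and $\pi_1(\R X_\Gamma)$ contains $\Z^2$. An $\R P^2$-bundle over the circle has fundamental group $\Z\times\Z/2$. So Lemma \ref{kahler}(1) excludes a K\"ahler triple.

Now let $K$ be the connected sum of a line and a hyperbolic knot $k\subset S^3$. The orientation cover of $\R X_\Gamma$ consists of two copies of the exterior of $K$. The hyperbolic pieces in its torus decomposition are two copies of the exterior of $k$. Varying $k$ gives infinitely many homeomorphism types.
\end{proof}

Next we construct the curve $C$. Consider the three skew real lines
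$$\ell_0=\{x_0=x_1=0\},\qquad \ell_1=\{x_2=x_3=0\},\qquad \ell_2=\{x_2=x_0,\ x_3=x_1\}$$
on the quadric $x_0x_3=x_1x_2$. Let $D_1$ be a non-real line of the other ruling. For $i=1,\dots,6$, let $D_{i+1}$ be a general line meeting $D_i$. Let $D$ be the union of these seven lines and their conjugates. It has no real points. The real curve
$$C_0=\ell_0\cup\ell_1\cup\ell_2\cup D$$
is connected and nodal, of degree 17 and arithmetic genus 2. All its nodes lie on $D$.

We smooth $C_0$ by the standard argument \cite{HH}. The part of $C_0$ on the quadric is a curve of bidegree $(3,2)$, for which $H^1(\mathcal O(1))=0$. Attaching a line at one point preserves this vanishing. By the Euler sequence, $H^1(T\C P^3|_{C_0})=0$. The normal sheaf $N$ fits into an exact sequence $0\to N'\to N\to T^1\to0$, where $N'$ is a quotient of $T\C P^3|_{C_0}$ and $T^1$ is supported at the nodes. Hence $H^1(N)=0$, and $H^0(N)\to H^0(T^1)$ is onto.

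Thus the Hilbert scheme is smooth at the real point $C_0$, and a general real arc through it smooths all the nodes. We obtain real curves $C_t$, which are smooth and connected for $0<t<t_0$. Their real parts are isotopic to the three real lines. Their blow-ups form one real family, and we let $C$ be any of these curves.

\begin{proof}[Proof of Theorem \ref{links}]
Part (1) is Lemma \ref{flex} applied to $C$. Part (2) follows from Theorem \ref{invariance} and Lemma \ref{recover}. By (1), all the $X_\Gamma$ lie in the ordinary deformation class of $X_C$. So part (3) follows from Lemma \ref{kahler}(2).
\end{proof}

For the main theorem we twist $\ell_2$ around $\ell_1$. Once $\ell_0$ is blown up, the twist can be undone smoothly by passing through the exceptional divisor.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $j\geq0$. We construct a real symplectic curve $\Gamma_j$ and then compare its blow-up with $X$.

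{\it Coordinates.} Consider the real map
$$p:\C\times\C P^2\to\C P^3,\qquad p(z,[y_0:y_1:y_2])=[y_0:zy_0:y_1:y_2+zy_1].$$
It identifies $\C\times\C P^2$ with an open part of the blow-up of $\C P^3$ along $\ell_0$. The exceptional divisor is $\{y_0=0\}$. The lines $\ell_1$ and $\ell_2$ become the constant sections $P_1$ and $P_2$ in the affine plane $\C^2=\{y_0\neq0\}$.

The real plane $p(\{0\}\times\C P^2)$ contains no line of $D$, since a line in a real plane has a real point. So it meets $D$ in a finite invariant set $Q$ without real points. Apply Lemma \ref{belt} to $Q$ and $j$. Let $Z\subset\C P^2\setminus Q$ be a compact invariant set containing the images of all the maps $s_\tau$, $F_{1,\tau}$, $F_{2,\tau}$.

For small $r>0$, the compact set $P=p(r\Delta\times Z)$ is disjoint from $D$. Fix such an $r$. Choose an invariant open set $W\supset P\cup\R P^3$ whose closure is disjoint from $D$. The {\it graph} of a map $u:\Delta\to Z$ will mean the disc $\{(rz,u(z)):z\in\Delta\}$. If $u$ takes values in $\C^2$, we identify the graph with its image under $p$.

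{\it The form.} Put $A_\eta[x]=[x_0:x_1:\eta x_2:\eta x_3]$ for $\eta>0$. As $\eta\to0$, the images under $A_\eta$ of the graphs of $s_\tau$ converge in $C^1$ to a disc in $\ell_1$, uniformly in $\tau$. The planes $z=\operatorname{const}$ are preserved by $A_\eta$ and are transverse to $\ell_1$. So we can fix $\eta$ for which the anti-invariant K\"ahler form $\Omega=A_\eta^*\omega_{FS}$ has two properties:
\begin{itemize}
\item the graphs of all $s_\tau$ are $\Omega$-symplectic;
\item the complex structure that the planes $z=\operatorname{const}$ induce on their normal bundles is tamed by the symplectic normal form.
\end{itemize}

{\it The curve.} The family $C_t$ is smooth over $t$ near the closure of $W$. Hence there is an equivariant isotopy $\psi_t$ of $\C P^3$, smooth in $t$ and with $\psi_0=\operatorname{id}$, such that
$$\psi_t(C_t)\cap W=(\ell_0\cup\ell_1\cup\ell_2)\cap W$$
for small $t$. Fix $t>0$ so small that, in addition, $\psi_{t'}^*\Omega$ tames the standard complex structure for $0\leq t'\leq t$. Then $\Gamma=\psi_t(C_t)$ is a real $\Omega$-symplectic curve, equivariantly symplectically isotopic to $C_t$. In particular, $X_\Gamma$ is equivariantly diffeomorphic to $(X,c)$.

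The curve $\Gamma$ contains the graph of the constant map $P_2$. Replace this disc by the graph of $s_\tau$. The new disc lies in $W$ and misses $\ell_0$, $\ell_1$ and the rest of $\ell_2$. So we obtain an isotopy of embedded $\Omega$-symplectic surfaces. Its end $\Gamma_j$ is a real symplectic curve, non-equivariantly symplectically isotopic to $C$.

The link $\R\Gamma_j$ consists of $\R\ell_0$, $\R\ell_1$, and a knot obtained from $\R\ell_2$ by inserting $2j$ full turns around $\R\ell_1$. The preimages in $S^3$ of the three components have pairwise linking numbers of absolute values $1$, $1$ and $|1\pm4j|$. The sign depends only on our orientation conventions. So for different $j$ these links are not related by a diffeomorphism of $\R P^3$. By Theorem \ref{links}, the manifolds $X_{\Gamma_j}$ are pairwise not deformation equivalent, and only finitely many are deformation equivalent to K\"ahler triples. All of them lie in the ordinary deformation class of $X$.

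{\it The diffeomorphism.} It remains to show that $X_{\Gamma_j}$ and $X_\Gamma$ are equivariantly diffeomorphic. Give the normal bundle of $\Gamma$ a tame anti-invariant complex structure which is the standard one over $W$, shrinking $W$ slightly if necessary. On $\Gamma_j$ use the same structure outside the graph of $s$. On this graph use the structure induced by the planes $z=\operatorname{const}$. It is tame by the choice of $\eta$.

Let $\tilde W$ be the holomorphic blow-up of $W$ along $\ell_0\cap W$. It contains $r\Delta\times Z$. Let $S_\tau\subset\tilde W$ be obtained from $(\ell_1\cup\ell_2)\cap W$ by replacing the graphs of $P_1$ and $P_2$ with the graphs of $F_{1,\tau}$ and $F_{2,\tau}$. These are invariant embedded surfaces, independent of $\tau$ outside $r\Delta\times Z$. For $0<\tau<1$ they are allowed to meet the exceptional divisor of $\tilde W$. Along the graphs, the fibers $\{z\}\times\C P^2$ give their normal bundles anti-invariant complex structures. These depend smoothly on $\tau$ and match the standard structure on the rest of $S_\tau$.

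Blow up $\tilde W$ along $S_\tau$. Over $W\setminus P$ the result does not depend on $\tau$, and it coincides with the corresponding part of $X_\Gamma$. Glue it to the part of $X_\Gamma$ over $\C P^3\setminus P$. We obtain a smooth family of closed manifolds $X^\tau$ with involutions, $0\leq\tau\leq1$. By the equivariant Ehresmann theorem, they are all equivariantly diffeomorphic.

For $\tau=0$ and $\tau=1$, the surface $S_\tau$ is disjoint from the exceptional divisor of $\tilde W$. The two successive blow-ups are then a single blow-up of $W$, along $\Gamma\cap W$ and $\Gamma_j\cap W$ respectively. Thus $X^0=X_\Gamma$ and $X^1=X_{\Gamma_j}$. We define $\omega_j$ by transporting the symplectic form of $X_{\Gamma_j}$ to $(X,c)$.
\end{proof}

\begin{remark}
For finitely many values of $j$, one can use the same $\eta$ and the same small size of blow-up. The resulting symplectic manifolds are then symplectomorphic, by Moser's argument. So for every $N$ there is a rational symplectic 6-manifold with $N$ anti-symplectic involutions which are conjugate by diffeomorphisms and pairwise not deformation equivalent.
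\end{remark}

\end{document}
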